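\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem*{defn}{Definition}

\title[Reconstructing Graphs of Bounded Degree]{Reconstructing Graphs of Bounded Degree up to a Bounded List}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\ell$-deck of a graph records its induced subgraphs of order $\ell$, with multiplicity. Kelly and Manvel's form of the reconstruction conjecture predicts that, for fixed $r$, every large $n$-vertex graph is determined by its $(n-r)$-deck. This is open for graphs of bounded degree, even when $r=1$. We prove it for these graphs up to a bounded number of candidates: at most $C(\Delta,r)$ graphs of maximum degree $\Delta$ can share an $(n-r)$-deck. When the minimum degree is at least $3$, the list stays bounded for $r$ linear in $n$.
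\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We work with finite simple graphs, counted up to isomorphism. The \emph{$\ell$-deck} of $G$ lists, with multiplicity, the subgraphs that $G$ induces on $\ell$ of its vertices. These subgraphs are called \emph{cards}.

The reconstruction conjecture of Kelly and Ulam asserts that the $(n-1)$-deck determines every graph of order $n\ge3$. Following a suggestion of Kelly \cite{kelly}, Manvel \cite{manvel} conjectured that for each fixed $r$ the $(n-r)$-deck suffices once $n$ is large. A construction of N\'ydl \cite{nydl} shows that, for general graphs, $r$ cannot grow linearly with $n$.

Much of the recent progress concerns trees. Groenland, Johnston, Scott and Tan \cite{gjst} reconstructed trees with $r=(1/9-o(1))n$, and Kostochka, Nahvi, West and Zirlin \cite{knwz} reached $r\le(n-11)/6$. For caterpillars, Hunter \cite{hunter} obtained $r=n/2-O(1)$, and Kostochka, Qu, Ritter and West \cite{kqrw} then found the exact threshold. These arguments depend on the structure of trees. For graphs of bounded maximum degree, even the case $r=1$ is open (see \cite{gjst}).

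One can measure the distance to these conjectures by the number of graphs that can have the same deck. For $r=1$, Hemaspaandra, Hemaspaandra, Spakowski and Watanabe \cite{hhsw} consider the weakened conjecture that this number is at most a given function of $n$. If the maximum degree is $\Delta$, then trying every way of completing one card gives the bound $n^{O(\Delta r)}$. We know of no earlier bound for this class that is independent of $n$. Our main result supplies one.

\begin{thm}\label{main}
For all $\Delta$ and $r$ there is a constant $C$ such that, for every $n>r$, at most $C$ graphs of order $n$ and maximum degree at most $\Delta$ have the same $(n-r)$-deck.
\end{thm}

\noindent If there are no vertices of small degree, much smaller cards will do.

\begin{thm}\label{linear}
For every $\Delta$ there are $\ep>0$ and $C$ such that, whenever $r\le \ep n$, at most $C$ graphs of order $n$ with all degrees between $3$ and $\Delta$ have the same $(n-r)$-deck.
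\end{thm}

\noindent For large $n$ the degree conditions can be read from the deck, so both theorems bound the number of reconstructions among all graphs. We also get the corresponding statement for the edge reconstruction conjecture.

\begin{cor}\label{edge}
For all $\Delta$ and $r$, only boundedly many graphs with $m>r$ edges, no isolated vertices and maximum degree at most $\Delta$ have the same multiset of subgraphs with $m-r$ edges.
\end{cor}

Our constants are large, and the method does not bring them down to $1$. Some lower bound on the size of the cards is needed: linearly many caterpillars of maximum degree $3$ share an $\ell$-deck when $\ell\le(1/2-\ep)n$ \cite{kqrw}.

Section~\ref{prelim} contains the definitions, two reductions and an outline. Section~\ref{marg} bounds the number of disjointly supported measures that can share all their large marginals. Section~\ref{recon} proves the theorems, apart from a lemma about automorphism groups, which occupies Section~\ref{locked}. That lemma uses a theorem of Burness and Shalev \cite{bs}, and through it the classification of finite simple groups. The proof of Theorem~\ref{linear} is elementary.

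\section{Preliminaries}\label{prelim}

Fix $\Delta\ge3$. From now on all graphs have maximum degree at most $\Delta$, and all constants may depend on $\Delta$. We write $|G|$ for the order of $G$, and $N[A]$ for the set of vertices in or adjacent to $A$. An \emph{embedding} of $F$ in $G$ is an isomorphism onto an induced subgraph, and $\emb(F,G)$ is the number of embeddings. Once an embedding is given, we identify $F$ with its image.

For $r\ge1$, an \emph{$r$-family} is a set of pairwise non-isomorphic graphs of a common order $n$ with the same $(n-r)$-deck. Our task is to bound the size of an $r$-family.

\begin{rmk}[Kelly's lemma]\label{kellylem}
If $|F|\le\ell$, the $\ell$-deck of $G$ determines $\emb(F,G)$. Conversely, these numbers for connected $F$ determine the $\ell$-deck. To see this, expand $\emb(F_1,G)\emb(F_2,G)$ according to the graph induced on the union of the two images, and induct on the number of components.
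\end{rmk}

An \emph{extension} of $F$ is a graph containing $F$ as an induced subgraph, considered up to isomorphisms fixing $F$ pointwise. The next lemma is a version of the counting argument of Greenwell and Hemminger \cite{gh}, close to the one used for extensions in \cite{gjst}.

\begin{lem}\label{count}
Let $\G$ be an $r$-family and $\Y$ a class of extensions of $F$. Suppose that, for every embedding of $F$ in a member $G$, one of the sets $A\supseteq V(F)$ with $G[A]\in\Y$ contains all the others, and has at most $n-r$ vertices. Let $\nu_G(Y)$ count the embeddings for which this largest extension is $Y$. Then $\nu_G$ is the same for all $G\in\G$.
\end{lem}
\begin{proof}
For $Y\in\Y$ with $|Y|\le n-r$ we have $\emb(Y,G)=\sum_{Y'}e(Y,Y')\nu_G(Y')$, where $e(Y,Y')$ counts the embeddings of $Y$ in $Y'$ that fix $F$. Apply Remark~\ref{kellylem} and downward induction on $|Y|$.
\end{proof}

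In particular, if the balls of a given radius around all copies of $F$ have at most $n-r$ vertices, then each type of ball occurs equally often in all members. We call this \emph{ball counting}. For example, it gives the degree sequence when $n-r>\Delta$.

\begin{lem}\label{conn}
Suppose that $r\le n/(\Delta+2)$ and that $\G$ is an $r$-family with at least two members. Then one can choose a component of each member so that these components form an $r$-family of size $|\G|$ and order at least $n/(\Delta+2)$.
\end{lem}
\begin{proof}
By ball counting, all members have the same components of order at most $n/(\Delta+2)$. Remove these. The remaining graphs are pairwise non-isomorphic, and have equal counts of connected graphs of order at most $n-r$. If one of them is disconnected, its components have fewer than $n-r$ vertices. Then none of them has a connected induced subgraph of order $n-r$, so all their connected counts agree and they are isomorphic, a contradiction. So they are connected, and they form an $r$-family by Remark~\ref{kellylem}.
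\end{proof}

A \emph{leaf} has degree $1$, a \emph{branch vertex} has degree at least $3$, and a \emph{node} has degree other than $2$. A \emph{thread} is a path between two nodes, or a cycle through one node, whose remaining vertices have degree $2$. Those remaining vertices form its \emph{interior}, and their number is its \emph{length}. A connected graph with $b\ge1$ branch vertices has at most $\Delta b$ threads and at most $\Delta b$ leaves. We will measure most quantities against $b$ rather than $n$.

\begin{lem}\label{smallb}
An $r$-family of connected graphs with at most $b$ branch vertices has size bounded in terms of $b$ and $r$.
\end{lem}
\begin{proof}
We may assume that $n$ is large, and ignore the path and the cycle. The ball of radius $2$ around an induced path contains only boundedly many further vertices. So ball counting gives the number of threads of each length between $1$ and $n/2$. There is at most one longer thread, and its length follows from the number of vertices of degree $2$. Finally, there are boundedly many graphs up to subdivision, and boundedly many ways to assign the known lengths to their threads.
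\end{proof}

Besides leaves, one other local configuration will matter. Let $s$ be a large constant, to be fixed in the proof of Proposition~\ref{create}.

\begin{defn}
A \emph{bead} of $G$ is a set $B$ of at most $s$ vertices such that:
\begin{enumerate}
\item[(a)] exactly two edges leave $B$, and they do so from distinct vertices, the \emph{ends} of $B$;
\item[(b)] some vertex $v\in B$, called an \emph{apex}, is adjacent to both ends, and $B\setminus\{v\}$ induces a path between the ends;
\item[(c)] no two adjacent vertices of $B$ both have degree $2$ in $G$;
\item[(d)] every branch vertex within distance $2$ of $B$ belongs to $B$.
\end{enumerate}
The \emph{type} of $B$ is the isomorphism type of $G[B]$ with its set of ends.
\end{defn}

\begin{rmk}\label{disjoint}
If $G$ is connected and $|G|>s+1$, then distinct beads $B,B'$ have $N[B]\cap N[B']=\emptyset$. Indeed, beads are $2$-connected. If $B'$ met $B$ without being contained in it, then $B'$ would contain a cycle through an edge leaving $B$. The next two vertices of this cycle would lie outside $B$ and have degree $2$, contrary to (c). So $B$ and $B'$ are disjoint. Their ends are branch vertices, and the claim follows from (d).
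\end{rmk}

\subsection{Plan of attack}

Suppose we hide many small, separate parts of a graph, which we call cells, and keep the rest connected. Each way of embedding the rest in a member of the family fills the cells with something. The members thus become measures on a product space, with one coordinate for each cell and with disjoint supports.

Bounded degree leaves only exponentially many embeddings, so a typical coordinate has boundedly many values. Such counts are familiar from edge reconstruction, in the work of M\"uller \cite{muller} and Pyber \cite{pyber}. If nearly all cells are non-empty in \emph{every} embedding, then ignoring a few coordinates means ignoring at least $r$ vertices. The measures then share their marginals, and Section~\ref{marg} shows that there are boundedly many of them.

The difficulty is that the hidden vertices may leave their cells and reappear elsewhere. We deal with this in three steps.
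\begin{enumerate}
\item In every connected graph we can hide vertices so as to obtain many leaves or beads.
\item If the members have few leaves and beads, then nearly all of those in step (1) must be destroyed by a nearby hidden vertex. This keeps the cells non-empty.
\item If the members have many leaves or beads, we treat these as decorations of a common skeleton. Using its automorphism group, we find a bounded part of the skeleton from which the decorations cannot escape.
\end{enumerate}

\section{Shared marginals}\label{marg}

The following lemma is an analogue of Friedman's bound for resilient functions \cite{friedman}, for measures that need not be uniform. Related Fourier arguments appear in secret sharing \cite{bgk}. The device of conditioning on rare events, used here and again in Proposition~\ref{cells}, is the usual passage to a spread family (see for instance \cite{alwz}).

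\begin{lem}\label{plotkin}
Let $A\ge2$ and $1\le h\le t/(4A^2)$ be integers. Let $\mu_1,\dots,\mu_q$ be non-negative functions on a product of $t$ finite sets, not all zero, whose supports are pairwise disjoint and have at most $A^t$ points in total. Suppose that, for every set of $h$ coordinates, summing $\mu_j$ over these coordinates gives a function independent of $j$. Then $q\le2A^2$.
\end{lem}
\begin{proof}
Put $a=A^2$ and $\mu=\sum_j\mu_j$. If a coordinate takes more than $a$ values on the support of $\mu$, fix it at its rarest value. This divides the size of the support by more than $a$, so it happens at most $t/2$ times. The hypothesis on sums persists for the remaining $t'\ge t/2$ coordinates. We may therefore regard the $\mu_j$ as functions on $\{1,\dots,a\}^{t'}$, with $\mu\ne0$ and $h\le t'/(2a)$.

Let $E_i$ average a function over the $i$th coordinate. The $E_i$ are commuting orthogonal projections for the Euclidean norm. A difference $f=\mu_j-\mu_k$ is annihilated by the product of any $h$ of them. Decomposing $f$ into joint eigenvectors gives $\sum_i\|E_if\|^2\le h\|f\|^2$. Since the supports are disjoint,
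\[
\sum_i\sum_{j<k}\|E_i\mu_j-E_i\mu_k\|^2\le h(q-1)\|\mu\|^2 .
\]
On the other hand, every non-negative $g$ satisfies $\|E_ig\|^2\ge\|g\|^2/a$. Hence, for each $i$,
\[
\sum_{j<k}\|E_i\mu_j-E_i\mu_k\|^2=q\sum_j\|E_i\mu_j\|^2-\|E_i\mu\|^2\ge\Big(\frac qa-1\Big)\|\mu\|^2 .
\]
Thus $q/a-1\le hq/t'\le q/(2a)$, and so $q\le2a$.
\end{proof}

\section{Reconstructing graphs of bounded degree}\label{recon}

The theorems follow from two complementary lemmas. In both, $\G$ is an $r$-family of connected graphs, each with exactly $b$ branch vertices.

\begin{lem}\label{few}
There are constants $0<\delta<1$ and $C$, depending only on $\Delta$, such that the following holds. If $r\le\delta b$ and each member of $\G$ has at most $\delta b$ leaves and beads in total, then $|\G|\le C$.
\end{lem}

\begin{lem}\label{many}
Let $\delta>0$. If each member of $\G$ has at least $\delta b$ leaves and beads in total, then $|\G|$ is bounded in terms of $\delta$ and $r$.
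\end{lem}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{linear}, assuming Lemmas~\ref{few} and~\ref{many}]
The case $r=0$ is trivial. Take $\delta$ from Lemma~\ref{few}.

For Theorem~\ref{main}, we may assume that $n$ is large and, by Lemma~\ref{conn}, that the graphs are connected. By ball counting they have equal numbers of branch vertices, of leaves and of beads. If $b<r/\delta$, use Lemma~\ref{smallb}. Otherwise Lemma~\ref{few} or Lemma~\ref{many} applies.

For Theorem~\ref{linear}, put $\ep=\delta/(\Delta+2)$. The connected graphs given by Lemma~\ref{conn} have $b\ge n/(\Delta+2)\ge r/\delta$. They have no leaves, and by (d) no beads. So Lemma~\ref{few} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{edge}]
We may assume $m-r\ge3$. The line graphs have maximum degree at most $2\Delta-2$ and the same $(m-r)$-deck, so there are boundedly many of them. By Whitney's theorem \cite{whitney}, a line graph determines the graph up to exchanging components $K_3$ and $K_{1,3}$. The number of triangles is known, and this removes the ambiguity.
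\end{proof}

\subsection{Few leaves and beads}

We begin with step (2) of the plan, in a general form.

\begin{prp}\label{cells}
For all $\eta>0$ and $\sigma\ge1$ there are $\delta>0$ and $C$ such that the following holds. Let $\G$ be an $r$-family of connected graphs with $b$ branch vertices each, where $r\le\delta b$. Let $F$ be a connected graph that has a branch vertex, embeds in a member, and satisfies $|F|\ge n-b/\eta$. Let $\cZ$ be a collection of at least $\eta b$ disjoint subsets of $V(F)$, each of size at most $\sigma$. Suppose that, for every embedding of $F$ in a member, at most $\delta b$ sets of $\cZ$ have no neighbor outside $F$. Then $|\G|\le C$.
\end{prp}
\begin{proof}
We choose $\delta$ last. Since $b\ge1/\delta$, we will have $2^b>C$, so we may discard members and assume $|\G|\le2^b$.

Put $\Lambda=4\cdot\Delta!$. A connected graph with a branch vertex has at most $\Lambda^b$ embeddings in members of $\G$. Indeed, an embedding in $G$ is determined by the image of one branch vertex together with a suitable ordering of the neighbors of each branch vertex of $G$, since there is no choice at the other vertices. This gives at most $b(\Delta!)^b$ embeddings in each member.

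\emph{Enlarging $F$.} Call the sets of $\cZ$ \emph{marked}, and put $\lambda=\lceil2/\eta^2\rceil$. Consider the pairs $(F',\cZ')$ in which $F'$ is a connected extension of $F$ that embeds in a member, and $\cZ'\subseteq\cZ$ consists of sets with no neighbor in $V(F')\setminus V(F)$. Choose one maximizing $|F'|+\lambda|\cZ'|$. Then $|\cZ'|\ge\eta b/2$. The hypothesis about outside neighbors passes to $(F',\cZ')$, and we rename this pair $(F,\cZ)$.

Put $\kappa=\lambda\Delta$. For every embedding of $F$ in a member $G$,
\begin{equation}\label{float}
\text{each component of $G-N[V(F)]$ has fewer than $\kappa$ vertices.}
\end{equation}
Otherwise we could add the component to $F$, along with one vertex joining it to $F$, and give up at most $\Delta$ marked sets. This would contradict maximality.

\emph{Separating the marked sets.} A \emph{link} of an embedding is a connected set $L$ of at most $\kappa+1$ vertices outside $F$ that has a neighbor in $F$. Its \emph{type} is the extension of $F$ induced on $V(F)\cup L$. It \emph{touches} the marked sets in which it has a neighbor. These depend only on the type, and there are at most $(\kappa+1)\Delta$ of them. In one embedding, a given marked set is touched by at most $c=c(\kappa,\sigma)$ links.

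Let $a$ be a large constant, and start with all embeddings of $F$ in members of $\G$. Whenever some link type occurs in a positive proportion less than $1/a$ of the current embeddings, \emph{select} it: keep only the embeddings in which it occurs, and unmark the sets that it touches. There are at most $b\log\Lambda/\log a$ selections. We choose $a$ so that at least $\eta b/4$ sets stay marked.

At the end, each type that occurs in a surviving embedding occurs in at least a proportion $1/a$ of them. So at most $ac$ such types touch any one marked set. We can therefore choose greedily a collection $\I$ of $t\ge\eta'b$ marked sets, no two of which are touched by the same link in any surviving embedding. Here $\eta'>0$ depends only on $\eta$ and $\sigma$.

\emph{The cells.} Fix a surviving embedding in $G$. For $Z\in\I$, let $O_Z$ be the set of neighbors of $Z$ outside $F$. The \emph{body} is the component of $G-\bigcup_{Z\in\I}O_Z$ that contains $F$. By \eqref{float}, each other component has fewer than $\kappa$ vertices. It is adjacent to exactly one $O_Z$, since two would give a link touching two sets of $\I$. The \emph{cell} $K_Z$ is the union of $O_Z$ and the components of this kind adjacent to it. By the choice of $\I$, the cells are disjoint, and no edge joins two of them. Together with the body they partition $V(G)$.

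Let $M$ be a body of largest order among all surviving embeddings, viewed as an extension of $F$. It contains a link of every selected type, because such links touch no set of $\I$. So every embedding of $M$ in a member restricts to a surviving embedding of $F$. The body of that embedding contains $M$, and by maximality equals $M$.

To an embedding of $M$ in $G$ assign the vector of extensions
\[
\big(G[V(M)\cup K_Z]\big)_{Z\in\I},
\]
and let $\mu_G$ count the embeddings giving each vector. The vector determines $G$ up to isomorphism, so the functions $\mu_G$ have disjoint supports. These have at most $\Lambda^b\le A^t$ points in total, where $A=\lceil\Lambda^{1/\eta'}\rceil$.

Let $D\subseteq\I$ have size $h=\lceil2\delta b\rceil$. Let $\Y$ be the class of connected extensions of $M$ in which no new vertex has a neighbor in a set of $D$. For any embedding of $M$, the largest extension in $\Y$ is $Y=G-\bigcup_{Z\in D}K_Z$. At most $\delta b$ cells are empty, so $|Y|\le n-\delta b\le n-r$. Moreover, $Y$ determines the coordinates outside $D$: the cell $K_Z$ is the union of the components of $Y-V(M)$ with a neighbor in $Z$. By Lemma~\ref{count}, the sum of $\mu_G$ over the coordinates in $D$ is independent of $G$.

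If $3\delta\le\eta'/(4A^2)$, Lemma~\ref{plotkin} now gives $|\G|\le2A^2$.
\end{proof}

Next we carry out step (1).

\begin{prp}\label{create}
There is a constant $\gamma>0$ such that every connected graph $G$ with a sufficiently large number $b$ of branch vertices has a connected induced subgraph $F$ with $|F|\ge|G|-6\Delta b$ and with at least $\gamma b$ leaves and beads in total.
\end{prp}
\begin{proof}
Call a thread \emph{long} if its length is at least $2$. In a connected graph with between $1$ and $b$ branch vertices, at most $3\Delta b$ vertices lie outside the interiors of long threads.

Put $R=30(\Delta+1)$ and $s=240\Delta^{2R+2}$. Choose $k\ge b/\Delta^{2R+1}$ branch vertices, the \emph{centers}, at mutual distances greater than $2R$. We first find a connected induced subgraph $T$ with $|T|\ge|G|-3\Delta b$ and at least $k/4$ long threads. If $G$ has that many, take $T=G$.

Otherwise, start with the subgraph induced by the interiors of the long threads and the closed neighborhoods of the centers. It has at most $2k$ components and at most $(\Delta+1)k$ branch vertices. While it is disconnected, add the vertices of a shortest path of $G$ joining two of its components. Only the first and last new vertices have neighbors in the old subgraph, so this creates at most $2(\Delta+1)$ branch vertices. We finish with a connected graph $T$ having at most $5(\Delta+1)k$ branch vertices.

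Each center starts a path with $R$ edges in $T$, and these paths are disjoint. At least $k/2$ of them contain at most $R/3$ branch vertices of $T$. Such a path has two consecutive vertices of degree $2$. As it starts at a branch vertex, it contains an end of a long thread. Hence $T$ has at least $k/4$ long threads, as required.

Let $e\ge k/4$ be the number of long threads of $T$. Deleting their interiors splits $T$ into \emph{clusters}, with at most $3\Delta b$ vertices in total. Let $H$ be the connected multigraph whose vertices are the clusters and whose edges are the long threads. Suppose that at least $e/10$ edges of $H$ lie outside a spanning tree. Delete the first interior vertex of each of these threads. The graph stays connected, each second interior vertex becomes a leaf, and we are done.

So suppose that $|H|\ge0.9e$. At most $(2e-|H|)/2$ vertices of $H$ have degree at least $3$, so at least $0.35e$ have degree $1$ or $2$. By the choice of $s$, at most $0.05e$ clusters have more than $s$ vertices. We modify each of the at least $0.3e$ clusters that have degree at most $2$ and at most $s$ vertices.

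A cluster of degree $1$ is deleted, which turns an interior vertex of its thread into a leaf. In a cluster of degree $2$, let $P$ be a shortest path between the vertices where the two threads attach. The cluster contains a branch vertex, so it has a vertex $v\notin P$ adjacent to $P$. Delete the rest of the cluster. If $v$ has one neighbor on $P$, it is now a leaf. Otherwise $v$ and the part of $P$ between its first and last neighbors satisfy (a), (b) and (d). If (c) holds too, we have a bead. If it fails, we delete one of the two offending vertices, and the other becomes a leaf.

These operations preserve connectivity, and each cluster yields its own leaf or bead.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{few}]
As $b\ge1/\delta$, we may apply Proposition~\ref{create} to a member of $\G$. The resulting graph $F$ has a branch vertex. To each leaf of $F$ associate its singleton, and to each bead the set of at most $s+4$ vertices within distance $2$ of it. Each of these sets meets boundedly many others, so a constant proportion of them form a disjoint collection $\cZ$.

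If $F$ is embedded in a member $G$ and one of these sets has no neighbor outside $F$, then the corresponding leaf or bead of $F$ is a leaf or bead of $G$. This happens for at most $\delta b$ sets. So Proposition~\ref{cells} applies, with $\eta$ and $\sigma$ depending only on $\Delta$.
\end{proof}

\subsection{Many leaves or beads}

We first set up the language for step (3). Let $S$ be a connected graph with at least two vertices, and let $\Gamma=\Aut(S)$. If $S$ is not a cycle, its \emph{pieces} are its nodes and its threads. A system of \emph{sites} for $S$ is a finite set on which $\Gamma$ acts, subject to the following conditions.
\begin{itemize}
\item If $S$ is a cycle, each site has a stabilizer of order at most $2$.
\item Otherwise each site lies on one piece, compatibly with the action, and each orbit has at most two sites on any piece.
\end{itemize}
A \emph{decoration} gives each site a color. Every color has a \emph{size}, which is a non-negative integer, and is either \emph{active} or inactive. We use the same words for the site carrying the color. The group $\Gamma$ acts on decorations by permuting the sites.

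\begin{defn}
Let $y$ be a decoration and $U$ a set of sites. A \emph{$d$-escape} from $(y,U)$ is a decoration in the orbit of $y$ that differs from $y$ at between $1$ and $d$ sites outside $U$, and at each of these has an active color of strictly larger size. The pair $(y,U)$ is \emph{$d$-locked} if it has no $d$-escape.
\end{defn}

Section~\ref{locked} is devoted to the following statement.

\begin{lem}\label{lock}
For all $d\ge1$ and $\rho>0$ there is $N$ such that the following holds. Let $x$ be a decoration with $t\ge N$ active sites, and suppose that $S$ is a cycle or has at most $t/\rho$ pieces. Then there is a $d$-locked pair $(y,U)$ such that $y$ is in the orbit of $x$, $|U|\le N$, and $U$ contains at least $d$ active sites of $y$.
\end{lem}

We describe two ways to present a connected graph $G$, with sufficiently many branch vertices, as a decorated \emph{skeleton} $S(G)$.

\emph{The limb skeleton.} Let $p\in\{1,2\}$. A \emph{limb} is a tree that is cut off from $G$ by a bridge and contains at most $p$ leaves of $G$. A limb has at most one branch vertex, so two limbs cannot cover $G$, and any two are nested or disjoint. Let $S(G)$ be the connected graph left after deleting all limbs. Its sites are its vertices. The color of $u$ is the rooted tree formed by $u$ and the limbs attached to it, and its size is the number of non-root vertices. This tree has at most $2\Delta$ leaves.

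If $F$ is a connected induced subgraph of $G$, also with many branch vertices, then each limb of $G$ meets $F$ in a limb or not at all. So
\begin{equation}\label{mono}
S(F)\subseteq S(G).
\end{equation}
When $F$ contains $S(G)$, equality holds if and only if
\begin{equation}\label{valid}
\text{the tree of $F$ at each leaf of $S(G)$ has more than $p$ leaves.}
\end{equation}
Indeed, a tree violating \eqref{valid} is a limb of $F$, while a limb of $F$ meeting $S(G)$ would contain a leaf of $S(G)$ with its whole tree. A site is active if some leaf can be deleted from its tree without violating \eqref{valid}. Such a deletion \emph{trims} the site.

\emph{The bead skeleton.} Let $S(G)$ be obtained by replacing each bead $B$ with a path on $|B|-1$ vertices between its ends. A site is a path $P$ of $S(G)$, consisting of between $2$ and $s-1$ vertices of degree $2$, together with a graph of order $|P|+1$ that could be substituted for it. That graph is taken up to isomorphisms fixing the two ends. The sites that come from beads of $G$ are active and have size $1$. All others are inactive and have size $0$.

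To \emph{trim} an active site, delete an apex of its bead $B$. The other beads survive, by Remark~\ref{disjoint}. No new bead appears. One meeting the resulting path would violate (c), and one disjoint from it was already a bead of $G$, by (d) for $B$.

In both constructions the decorated skeleton determines the graph, and isomorphic graphs have isomorphic decorated skeletons. Trimming a site lowers its size by one and changes neither the skeleton nor any other site. Trimmings at different sites commute. A \emph{trim} of $G$ is a subgraph obtained by at most $r+1$ successive trimmings.

\begin{prp}\label{skeleton}
Let $\G$ be as in Lemma~\ref{many}, with $b$ large in terms of $\delta$ and $r$. After discarding at most half of $\G$, one of the constructions above has the following properties.
\begin{enumerate}
\item[(i)] Each member has at least $\delta b/(8\Delta)$ active sites, and its skeleton is a cycle or has at most $3\Delta b$ pieces.
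\item[(ii)] If $F$ is a trim of a member $G$, then every induced copy $F'$ of $F$ in a member $G'$ is a trim of $G'$.
\end{enumerate}
\end{prp}
\begin{proof}
The bound on the number of pieces holds because a skeleton has at most $b$ branch vertices. By ball counting, all members have the same number of leaves and the same number of beads of each type.

Suppose first that there are at least $\delta b/2$ leaves, and use limb skeletons. For $p=2$, at least $\delta b/(4\Delta)$ sites carry a non-trivial tree. Such a site $u$ is active unless it is a leaf of the skeleton whose tree has exactly three leaves. In that case, consider $p=1$. If $u$ carries three paths, it is a leaf of the new skeleton whose tree has three leaves. Otherwise it is not a leaf of the new skeleton, and it carries one path. Either way $u$ is active for $p=1$. So each member satisfies (i) for some $p$, and we keep the members with the more common choice.

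Trimming $r$ sites of one member gives a graph that embeds in every other member. By \eqref{mono}, all skeletons therefore have the same order. In (ii) it follows that $S(F')=S(G')$. Since $F'$ is connected, it arises from $G'$ by deleting leaves one at a time. Condition \eqref{valid} holds throughout, so $F'$ is a trim.

Now suppose that there are at least $\delta b/2$ beads, and use bead skeletons. Then (i) is immediate. For (ii), say that $F$ arises by trimming $j$ beads, and write $F'=G'-\{v_1,\dots,v_j\}$. A bead $B$ of $G'$ remains a bead of $F'$ if $N[B]$ contains no $v_i$. But $F'$ has $j$ fewer beads than $G'$. By Remark~\ref{disjoint}, we must have $v_i\in N[B_i]$ for distinct beads $B_1,\dots,B_j$, and the beads of $F'$ are exactly the other beads of $G'$. In particular, the $B_i$ have the same types as the beads trimmed in $G$.

By (d), deleting $v_i$ affects no branch vertex outside $B_i$. Comparing the numbers of branch vertices of $F$ and $F'$, we see that no vertex of any $B_i$ is a branch vertex of $F'$. So $v_i$ is equal or adjacent to each end of $B_i$. This forces $v_i\in B_i$, as otherwise $B_i\cup\{v_i\}$ would be all of $G'$.

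No leaf is deleted, then, and all leaves of $G'$ remain leaves of the connected graph $F'$. Since $F$ has as many leaves as $G$, there are no new leaves in $F'$. Hence $v_i$ is not an end of $B_i$, and all vertices of $B_i\setminus\{v_i\}$ have degree $2$ in $F'$. They form a path between the ends, so $v_i$ is an apex.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{many}, assuming Lemma~\ref{lock}]
By Lemma~\ref{smallb} we may assume that $b$ is large. Apply Proposition~\ref{skeleton}, and fix a member $G_0$ with skeleton $S$. Lemma~\ref{lock}, with $d=r+1+2\Delta^2$, gives a decoration $y$ of $S$ representing $G_0$ and a bounded set $U$ such that $(y,U)$ is $d$-locked and $U$ has at least $d$ active sites.

Remove from $U$ the sites of size greater than $\theta=n/(2\Delta^2)$. There are fewer than $2\Delta^2$ of these, so at least $r+1$ active sites remain. The pair is still $d$-locked. Indeed, an escape could now change, outside $U$, only removed sites. It would increase the sum of $\max\{\text{size}-\theta,0\}$ over all sites, whereas this sum is constant on the orbit.

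Trim $r+1$ active sites of $U$, obtaining a graph $F$ with decoration $z$. Let $G$ be any member. It contains a copy of $F$ by Remark~\ref{kellylem}. By (ii), $G$ is represented by a decoration $y_G$ of $S$ that becomes $z$ after $r+1$ trimmings.

We claim that $y_G$ agrees with $y$ outside $U$. If not, one of these trimmings is at a site outside $U$, and we may perform it last. The graph $F^+$ just before that last step has $n-r$ vertices, so it embeds in $G_0$. By (ii) again, some decoration in the orbit of $y$ becomes the decoration of $F^+$ after $r$ trimmings. Since $z$ and $y$ agree outside $U$, this decoration is a $d$-escape from $(y,U)$. The claim follows.

For bead skeletons this gives at most $2^{|U|}$ members. For limb skeletons, the trees at the sites of $U$ have boundedly many shapes up to subdivision. Fix these shapes. The root of a non-trivial tree is a branch vertex, so each thread of $G$ either lies in one of these trees or is now determined. Those in the trees have length at most $\theta+r+1$. The ball of radius $2$ around a path with that many vertices has order at most $(1+\Delta^2)(\theta+r+1)\le n-r$. So ball counting determines the multiset of their lengths, and there are boundedly many ways to assign them.
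\end{proof}

\section{Locked sets of sites}\label{locked}

We prove Lemma~\ref{lock} by descending through blocks of imprimitivity. As in Luks's isomorphism test \cite{luks}, bounded degree restricts the primitive groups that appear. We use the following extension of results of Babai, Cameron and P\'alfy \cite{bcp} and of Pyber and Shalev \cite{ps}.

\begin{prp}[Burness and Shalev \cite{bs}]\label{prim}
There is an absolute constant $c_0$ such that the following holds. If $P$ is a primitive permutation group of degree $m$ whose point stabilizers have no section isomorphic to the alternating group $A_u$, then $P$ has a base of size at most $c_0u$. In particular, $|P|\le m^{c_0u}$.
\end{prp}

We also record a union bound.

\begin{rmk}\label{sample}
Draw $j$ points independently from a distribution in which each point has probability at most $p$, and let $\mathcal F$ be a family of sets. The probability that the sample has a repetition, or contains a member of $\mathcal F$ with at least $k$ elements, is at most $j^2p+|\mathcal F|(jp)^k$.
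\end{rmk}

\begin{proof}[Proof of Lemma~\ref{lock}]
We omit $d$ from the words ``escape'' and ``locked''. We maintain a current decoration in the orbit of $x$. The \emph{weight} $w(U)$ is the number of its active sites in $U$.

Suppose that $U$ is locked and $U'\subseteq U$. To \emph{lock $U'$}, replace the current decoration by an escape from $U'$ for as long as one exists. Each escape strictly lowers the total size in $U'$, so the process ends. Each escape lowers $w(U')$ by at most $d$, and makes no site outside $U'$ inactive. Finally, nothing changes outside $U$, since $U$ is locked; in particular $U$ stays locked.

Every union of orbits is locked, because the total size of the sites outside it is constant. For the same reason, the intersection of a locked set with a union of orbits is locked.

\emph{Cycles.} Suppose that $S$ is a cycle. At most $2t^2$ decorations in the orbit share an active site with $x$. For each of these, put into $\mathcal F$ the set of its inactive sites that are active in $x$. By Remark~\ref{sample} with $p=1/t$ and $k=3$, for large $t$ there is a set $U$ of $d+2$ active sites of $x$ that contains no member of $\mathcal F$ with three or more elements. Lock $U$. All sites that become inactive lie in $U$, and they form a member of $\mathcal F$. So at least $d$ active sites remain.

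\emph{Choosing an orbit.} From now on $S$ is not a cycle, and we identify a set of pieces with the set of sites on them. It suffices to find a locked set of boundedly many pieces with weight at least $d$. Intersecting it with the orbits of $d$ of its active sites then gives a bounded set of sites.

Let $L$ be large in terms of $d$ and $\rho$. If the orbits consisting of at most $L$ pieces have total weight at least $d$, then a union of at most $d$ of them will do. Otherwise, for $t\ge2d$, some orbit $\Omega$ of more than $L$ pieces has $w(\Omega)\ge\rho|\Omega|/2$.

Define the \emph{density} of a set $B$ of pieces to be $w(B)/|B|$. Starting with $B=\Omega$, suppose we have a locked block $B$ for the action of $\Gamma$ on $\Omega$, with $|B|>L$ and density at least $\rho/4$. Put $W=w(B)$, and note that $W$ is large. Choose a maximal block properly contained in $B$, say of size $K$. Its translates partition $B$ into $m\ge2$ \emph{children}, on which the stabilizer of $B$ induces a primitive group $P$. We need two observations.

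\begin{enumerate}
\item[(A)] Let $U$ be a locked union of children, and lock a child $B'\subseteq U$ of weight $w$. If this takes at least $i$ escapes, then $U$ originally had $i+1$ children of weight at least $w-di$.
\item[(B)] After locking any subset of $B$, the vector of weights of the children is the image of the original vector under an element of $P$.
\end{enumerate}

For (A), consider the multiset of pairs (total size, weight) over all translates of $B'$ in $\Omega$. It is constant on the orbit of $x$. Nothing changes outside $U$, so the multiset over the children in $U$ is constant as well. The total size of $B'$ drops at each escape, so $B'$ exhibits $i+1$ distinct pairs from this multiset, each with weight at least $w-di$.

For (B), the multiset of decorated translates of $B$, each taken up to the action of $\Gamma$, is constant on the orbit. The other translates do not change. So an element of the stabilizer of $B$ carries the old decoration on $B$ to the new one.

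\emph{Case 1: a heaviest child $B'$ has weight $w\ge W^{2/3}$.} Lock $B'$. This takes fewer than $i=\lceil2W^{1/3}\rceil$ escapes, since otherwise (A) gives $W\ge(i+1)w/2>W$. The new weight of $B'$ is at least
\[
(1-3dW^{-1/3})w\ge(1-|B|^{-1/30})w\ge d.
\]
If $K\le L$, we are done. Otherwise we continue with $B'$. Since $w\ge W/m$, the density has been multiplied by at least $1-|B|^{-1/30}$.

\emph{Case 2: every child has weight less than $W^{2/3}$.} Put $M=\max\{K,L\}$. Both $M$ and $m$ are at most $|B|\le4W/\rho$.

We first bound $|P|$. No automorphism of prime order greater than $\Delta$ fixes a piece: it would fix a node, then all its neighbors, and so all of $S$. The stabilizer of a child in $\Gamma$ has $K$ times the order of the stabilizer of a piece. So if a point stabilizer of $P$ has a section $A_u$, then every prime in $(\Delta,u]$ divides $K$. By Chebyshev's estimate, $u=O(\log M)$. Proposition~\ref{prim} now gives $|P|\le W^{c\log M}$, where $c$ depends only on $\Delta$.

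Put $j=\lceil M^{1/20}\rceil\le W^{1/15}$ and $k=\lceil4c\log M\rceil+4$. Draw children $B_1,\dots,B_j$ independently, with probabilities proportional to their weights. The expectation of $\sum_i1/w(B_i)$ is at most $jm/W$. By Markov's inequality, with probability at least $1/(j+1)$,
\begin{equation}\label{harm}
\sum_{i=1}^j\frac1{w(B_i)}\le\frac{(j+1)m}{W}.
\end{equation}
For each element of $P$, put into $\mathcal F$ the set of children whose weight drops when that element is applied to the vector of weights. With $p=W^{-1/3}$, the bound in Remark~\ref{sample} is at most $W^{-1/5}+W^{-1}<1/(j+1)$. So we can choose distinct children $B_1,\dots,B_j$ of positive weight that satisfy \eqref{harm} and include no member of $\mathcal F$ with $k$ or more elements.

Lock their union $U$. No child outside $U$ loses weight, so by (B) fewer than $k$ children lose weight. Applying the Cauchy--Schwarz inequality and \eqref{harm} to the others, we find that now
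\[
w(U)\ge\frac{(j-k)^2}{j+1}\cdot\frac Wm\ge(j-3k)\frac Wm ,
\]
and also $w(U)\ge j-k\ge d$. If $K\le L$, then $U$ has boundedly many pieces and we are done.

Otherwise $M=K$. Lock a heaviest child $B'\subseteq U$. By (A) this takes fewer than $j$ escapes. As $W/m\ge\rho K/4$, the new weight of $B'$ is at least
\[
\Big(1-\frac{3k}{j}\Big)\frac Wm-dj\ge(1-K^{-1/30})\frac Wm .
\]
We continue with $B'$.

It remains to check that the density stays at least $\rho/4$. Whenever we continue with a block $B'$, the density is multiplied by at least $1-|B'|^{-1/30}$. These blocks have more than $L$ pieces, and their sizes at least halve at each step. The product of all the factors is therefore at least
\[
1-\sum_{i\ge0}(2^iL)^{-1/30}\ge\frac12 .
\]
The initial density was at least $\rho/2$, so the descent can proceed until it stops at a set of the required kind.
\end{proof}

\end{document}
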